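\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Prop}{\mathsf{hProp}}
\newcommand{\Unit}{\mathbf 1}
\newcommand{\Bool}{\mathbf 2}
\newcommand{\btt}{\mathsf{tt}}
\newcommand{\bff}{\mathsf{ff}}
\newcommand{\Cnf}{\mathsf{Cnf}}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\bzero}{\mathsf{zero}}
\newcommand{\bsuc}{\mathsf{succ}\,}
\newcommand{\blim}{\mathsf{limit}\,}
\newcommand{\ssup}{\mathsf{ssup}\,}
\newcommand{\CtoB}{\mathsf{CtoB}}
\newcommand{\BtoO}{\mathsf{BtoO}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\D}{\mathcal D}
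\newcommand{\PP}{\boldsymbol\Pi}
\newcommand{\Sg}{\boldsymbol\Sigma}
\newcommand{\dn}{{\Downarrow}}
\newcommand{\up}{{\Uparrow}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
\newcommand{\DNS}{\mathsf{DNS}}
\newcommand{\defeq}{:\equiv}
\renewcommand{\iff}{\leftrightarrow}

\title{Connecting Arbitrary Ordinal Notations to Brouwer Trees:\\
Embeddings and Degrees of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Constructively, finite ordinal notations and infinitary ordinals behave very differently. Kraus, Nordvall Forsberg and Xu related them in homotopy type theory by embedding Cantor normal forms into Brouwer trees, and Brouwer trees into extensional wellfounded orders. We extend the first embedding to its full range: a notation system embeds canonically if and only if it is wellfounded and its elements can be classified as zero, successors or limits. We show that the second embedding is a simulation without excluded middle. We then determine how decidable the comparison with an embedded notation is. Using a construction of countable infima of Brouwer trees, we prove the conjecture of de Jong, Kraus, Mohammadzadeh and Nordvall Forsberg that $\alpha$-decidability implies $\beta$-decidability for Cantor normal forms $\alpha\le\beta$. The proof uses no choice, goes beyond $\varepsilon_0$, and allows any Brouwer tree $\beta$. Allowing any $\alpha$ as well is a constructive taboo. With countable choice, we identify the resulting classes with the levels of a Borel hierarchy.
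\end{abstract}

\section{Introduction}

Termination proofs and ordinal analyses usually work with finite ordinal notations, whose order is decidable. Arguments that take limits of infinite sequences need infinitary ordinals, which no algorithm can compare. To use both kinds together in constructive mathematics, one has to know which notations can be read as infinitary ordinals, and how much decidability survives.

Kraus, Nordvall Forsberg and Xu~\cite{KNX21} studied these questions in homotopy type theory. Their central result is a chain of embeddings
\[
\Cnf\xrightarrow{\ \CtoB\ }\Brw\xrightarrow{\ \BtoO\ }\Ord
\]
from Cantor normal forms, through Brouwer trees, to extensional wellfounded orders. Their account has three restrictions. The first map only reaches ordinals below $\varepsilon_0$, and they ask about systems based on Veblen or collapsing functions. The second map is proved to be a simulation only under excluded middle, and they ask whether this assumption is necessary. Finally, the comparison $\CtoB(c)\le y$ is described only for $c<\omega^2$, where it is semidecidable.

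The journal version~\cite{KNX23} relates the comparison of Brouwer trees to omniscience principles. The strongest results on the third point that we know are due to de Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite{JKMN26}. They call a proposition \emph{$\alpha$-decidable} if it is equivalent to $\alpha\le y$ for some Brouwer tree $y$. They show that $\omega\cdot k$-decidability implies $\omega\cdot(k+1)$-decidability, and that $\omega^k$-decidability implies $\omega^{k+1}$-decidability, for finite $k$. They also place certain quantified statements at levels up to $\omega^2+\omega$. They leave open whether $\alpha$-decidability implies $\beta$-decidability whenever $\alpha\le\beta$, and conjecture that it does for Cantor normal forms~\cite[Conjecture~11]{JKMN26}.

In this paper we remove all three restrictions and prove the conjecture.

\paragraph*{Contributions}
\begin{itemize}
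\item We characterise the notation systems that embed canonically into $\Brw$ (Theorem~\ref{thm:notations}). There is no bound on their size, and the embedding preserves arithmetic (Theorem~\ref{thm:arith}).
\item We show that $\BtoO$ is a simulation with no assumption (Theorem~\ref{thm:simulation}). This answers the question of~\cite{KNX21} and corrects a taboo stated there.
\item We construct the infimum of $(y_m+\omega\cdot m)_{m:\N}$ for every sequence of limit trees $y_m$ (Theorem~\ref{thm:inf}). This is our main new tool.
\item We prove the conjecture of~\cite{JKMN26} in a stronger form (Theorem~\ref{thm:upward}), and show that the unrestricted statement is a taboo (Theorem~\ref{thm:taboo}).
\item With countable choice, we find the exact complexity of $\CtoB(c)\le y$ for every $c$ (Theorem~\ref{thm:borel} and Corollary~\ref{cor:cnf}). The levels are distinct under principles that hold in function realisability (Theorem~\ref{thm:strict}).
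\end{itemize}

\paragraph*{Full Proofs}
The main text states the results and explains the ideas. Complete proofs are in the appendix. They have not been machine-checked.

\section{Underlying Theory and Notation}

Our setting is homotopy type theory~\cite{HoTT} with the type $\Brw$ of~\cite{KNX21}. The symbol $\exists$ and the words ``there exists'' denote truncated existence. A sequence is \emph{increasing} if $f_n<f_{n+1}$ for all $n$, and \emph{weakly increasing} if $f_n\le f_{n+1}$ for all $n$. A map is \emph{monotone} if it preserves $\le$.

A proposition is \emph{semidecidable} if it is equivalent to $\exists n.\,s_n=\btt$ for some $s:\N\to\Bool$. The principles $\LPO$, $\WLPO$ and $\MP$ (Markov's principle) say that every semidecidable $P$ satisfies $P\uplus\neg P$, $\neg P\uplus\neg\neg P$ and $\neg\neg P\to P$, respectively. \emph{Countable choice} ($\CC$) says that an $\N$-indexed product of merely inhabited sets, in any universe, is merely inhabited. We use these principles only where we say so.

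\section{Types of Ordinals and their Axioms}

We collect the definitions and results of~\cite{KNX21} that we need.

\subsection{The Axiomatic Framework}

An \emph{ordered structure} is a set $A$ with proposition-valued relations $<$ and $\le$ satisfying assumptions (A1)--(A3) of~\cite{KNX21}. That is, $<$ is transitive and irreflexive, $\le$ is a partial order containing $<$, and $a<b\le c$ implies $a<c$. Wellfoundedness is defined by accessibility, so it gives transfinite induction and recursion.

A \emph{zero} is a least element. The \emph{successor} of $b$ is the least element $a$ strictly above $b$. It is a \emph{strong successor} if, moreover, $c<a$ implies $c\le b$. A \emph{limit} is the least upper bound of an increasing sequence. We say that $A$ \emph{has classification} if each element is a zero, a strong successor or a limit. The sum of these three cases is a proposition~\cite[Lemma~10]{KNX21}.

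\subsection{Brouwer Trees}

The set $\Brw$ is generated together with $\le$ by $\bzero$, $\bsuc x$, and $\blim f$ for increasing $f$, where $x<y$ means $\bsuc x\le y$. Mutually cofinal sequences have equal limits. The following hold~\cite[Appendix~C]{KNX21}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\Brw$ is a wellfounded ordered structure in which $x\le y<z$ implies $x<z$. Its constructors give zero, strong successors and limits, and it has classification.
\item\label{B2} $w<\bsuc x\iff w\le x$, and $w<\blim f\iff\exists n.\,w<f_n$.
\item\label{B3} If $\blim f\le\bsuc x$, then $\blim f\le x$.
\item\label{B4} $x\le y$ if and only if every $w<x$ satisfies $w<y$.
\end{enumerate}
The last property is immediate by cases on $x$.

Arithmetic is defined by the usual recursion on the last argument. The maps $c+\_$, $c\cdot\_$ for $c>0$, and $c^{(\_)}$ for $c>1$ preserve $<$, $\le$ and limits. Also, $\omega\cdot x\le\omega\cdot y$ implies $x\le y$~\cite[proof of Proposition~10]{JKMN26}.

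\subsection{Cantor Normal Forms and Extensional Wellfounded Orders}

The type $\Cnf$ consists of the finite terms $\omega^{a_1}+\dots+\omega^{a_n}$ with $a_1\ge\dots\ge a_n$ in $\Cnf$. It is wellfounded and trichotomous, and it has successors, classification and division with remainder~\cite[Appendix~B]{KNX21}. The map $\CtoB$ evaluates a term in $\Brw$. It preserves and reflects both relations, and commutes with addition, multiplication and $\omega^{(\_)}$~\cite[Theorems~19 and~21]{KNX21}.

The type $\Ord$ consists of the types with a transitive, extensional and wellfounded relation. Write $Y_{/y}$ for the segment of $Y$ strictly below $y$. By univalence, $X<Y$ holds exactly if $X=Y_{/y}$ for some $y:Y$. A \emph{simulation} is a $<$-preserving map $h$ such that each $y<h(x)$ equals $h(x')$ for some $x'<x$. The second embedding is $\BtoO(x)\defeq\Brw_{/x}$.

\section{Interpretations Between the Notions}\label{sec:interpretations}

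\subsection{From Ordered Structures to Brouwer Trees}

The definition of $\CtoB$ depends on the syntax of Cantor normal forms. We replace it by the equation of a rank function, which mentions only the order.

\begin{definition}
Let $A$ be an ordered structure. A map $e:A\to\Brw$ is \emph{canonical} if, for all $a:A$ and $w:\Brw$,
\[
w<e(a)\quad\iff\quad\exists b<a.\ w\le e(b).
\]
It is a \emph{canonical embedding} if it also preserves and reflects $<$ and $\le$.

The limit $a$ of a sequence $f$ is a \emph{strong limit} if for each $b<a$ there exists $n$ with $b<f_n$. We say that $A$ \emph{has strong classification} if each element is a zero, a strong successor or a strong limit.
\end{definition}

\begin{theorem}\label{thm:rank}
Let $A$ be an ordered structure such that
\begin{enumerate}[(i)]
\item $<$ is wellfounded,
\item $a\le b<c$ implies $a<c$, and
\item $A$ has strong classification.
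\end{enumerate}
Then there is exactly one canonical map $e:A\to\Brw$. It is a canonical embedding, and it preserves zero, strong successors and strong limits. Conversely, the existence of a canonical embedding implies (i) and (ii), and under $\CC$ also (iii).
\end{theorem}

No sequences have to be chosen in the construction, since $e(a)$ is determined uniquely.

Call a map $A\to A$ \emph{normal} if it preserves $<$ and strong limits of increasing sequences. By \emph{normal arithmetic} we mean operations that satisfy the usual equations at zero and successors, and for which $0\cdot a=0$ and the maps $c+\_$, $c\cdot\_$ ($c>0$) and $c^{(\_)}$ ($c>1$) are normal.

\begin{theorem}\label{thm:arith}
Let $A$ satisfy (i)--(iii) and have a zero and strong successors. If $A$ has normal addition, then $e$ commutes with it. The same holds successively for normal multiplication and for normal exponentiation with a base $c>1$.
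\end{theorem}

\subsection{From Notation Systems to Brouwer Trees}

A \emph{countable linear order} is an ordered structure $A$ in which $<$ is trichotomous, $\le$ is its reflexive closure, and there exists a surjection $\N\to\Unit\uplus A$. A \emph{notation system} is a countable linear order in which every element has a successor.

To describe the trees that notations reach, define an inductive family of sets $\Pres(x)$ of \emph{presentations} by
\[
\Pres(\bzero),\qquad \Pres(x)\to\Pres(\bsuc x),\qquad
\bigl(\forall n.\,\Pres(f_n)\bigr)\to\Pres(\blim f).
\]
A presentation thus chooses a sequence at every limit node. A tree is \emph{presentable} if it merely has a presentation. Under $\CC$, induction on $\Brw$ shows that every tree is presentable.

\begin{theorem}\label{thm:notations}\leavevmode
\begin{enumerate}[(a)]
\item A notation system has a canonical embedding into $\Brw$ if and only if it is wellfounded and has classification. All values of this embedding are presentable. For $\Cnf$, it is $\CtoB$.
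\item A countable linear order has a map into $\Brw$ that preserves and reflects $<$ and $\le$ if and only if it is wellfounded.
\item Every presentable tree is bounded by a value of the canonical embedding of some notation system.
\end{enumerate}
\end{theorem}

A notation system with a zero has classification as soon as being a successor is decidable (Lemma~\ref{lem:fundamental}). In the usual systems built from Veblen or collapsing functions, this is read off from the last summand of a term. Each of them therefore embeds canonically as soon as it is proved wellfounded.

Parts (a) and (b) are type-theoretic counterparts of the theorem of Markwald and Spector that recursive wellorders have Church--Kleene notations~\cite{Markwald,Spector}. Part (c) uses the familiar interpretation of Brouwer trees by ordered sums, which Escard\'o~\cite{Escardo} has studied in univalent foundations.

\subsection{From Brouwer Trees to Extensional Wellfounded Orders}

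The next statement is proved under excluded middle in~\cite[Theorem~24]{KNX21}.

\begin{theorem}\label{thm:simulation}
The map $\BtoO:\Brw\to\Ord$ is a simulation.
\end{theorem}

The proof needs only the standard fact that a segment of a segment is a segment~\cite[Section~10.3]{HoTT}. The result conflicts with~\cite[Theorem~25]{KNX21}, which derives $\WLPO$ from the same statement. The proof given there regards a semidecidable proposition $P$ as an ordinal and asserts $P<\Bool$. But the only ordinals strictly below $\Bool$ are $\mathbf 0$ and $\Unit$, so this step already assumes that $P$ is decidable.

\section{Degrees of Decidability}\label{sec:decidability}

We now ask how hard it is to compare an embedded notation with an arbitrary tree. Let $\D_\alpha$ be the class of $\alpha$-decidable propositions:
\[
P\in\D_\alpha\quad\defeq\quad\exists(y:\Brw).\ (P\iff\alpha\le y).
\]
Let $\Lambda$ be the type of trees that are zero or a limit. We use the following results of~\cite[Lemmas~2--4, Proposition~6, Remark~8 and Theorem~15]{JKMN26}.
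\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Every tree is of the form $x=\dn x+k$ with $\dn x:\Lambda$ and $k$ finite. For $w:\Lambda$ we have $w\le x\iff w\le\dn x$. Put $\up x\defeq x$ if $k=0$, and $\up x\defeq\dn x+\omega$ otherwise. Both $\dn$ and $\up$ are monotone.
\item\label{D2} $\D_\alpha=\D_{\up\alpha}$.
\item\label{D3} $\D_\omega$ consists of the decidable propositions, and $\D_{\omega\cdot2}$ of the semidecidable ones.
\end{enumerate}
By \ref{D1}, if $\alpha:\Lambda$, then the witness $y$ can always be taken in $\Lambda$.

\subsection{Countable Infima}

The type $\Lambda$ has binary meets~\cite{JKMN26}, but it cannot be shown to have all countable infima. Given $s:\N\to\Bool$, let $y_m$ be $\bzero$ if $s_m=\btt$ and $\omega$ otherwise. Testing whether the infimum is zero gives $\WLPO$.

This obstacle disappears if the $m$-th term is shifted upwards $m$ times. For $x:\Lambda$, write $x^+\defeq x+\omega$, and write $x^{+m}$ for the $m$-fold iterate, which is $x+\omega\cdot m$.

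\begin{theorem}\label{thm:inf}
For every sequence $y:\N\to\Lambda$ there is a unique $z:\Lambda$ such that, for all $w:\Brw$,
\[
w<z\quad\iff\quad\forall m.\ w<y_m^{+m}.
\]
It is the greatest lower bound of the trees $y_m^{+m}$, and we write $z=\bigwedge_m y_m^{+m}$.
\end{theorem}

The idea is that the first $k$ levels below the root of $z$ depend on only finitely many $y_m$. The proof is by transfinite induction on $y_0$, and each step brings one more term into play.

\subsection{Upward Closure}

With these infima we can build a map that becomes as large as we like once its argument reaches a threshold $\alpha$, and that does not reach $\alpha$ any earlier.

\begin{theorem}\label{thm:amplify}
Let $\alpha=\omega\cdot x$ with $x$ presentable, and let $\beta:\Lambda$. There exists a monotone map $G:\Lambda\to\Lambda$ such that, for all $y:\Lambda$,
\[
\alpha\le y\ \to\ \beta\le G(y)\qquad\text{and}\qquad
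\alpha\le G(y)\ \to\ \alpha\le y.
\]
\end{theorem}

\begin{theorem}\label{thm:upward}
Let $\alpha$ and $\beta$ be Brouwer trees. We have $\D_\alpha\subseteq\D_\beta$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\alpha\le\beta$ and $\alpha=\omega\cdot x+k$, with $x$ presentable and $k$ finite;
\item $\alpha\le\beta$ and $\alpha=\CtoB(c)$ for some $c:\Cnf$;
\item $\omega\cdot\alpha\le\beta$ and $\alpha$ is presentable.
\end{enumerate}
\end{theorem}

Conjecture~11 of~\cite{JKMN26} is the special case of (b) in which $\beta$ is also a Cantor normal form. By Theorems~\ref{thm:arith} and~\ref{thm:notations}, case (a) applies equally to any wellfounded notation system with classification, normal addition and multiplication, and division with remainder by a notation for $\omega$. Under $\CC$, case (c) gives upward closure for all trees up to a factor $\omega$. Some restriction is unavoidable:

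\begin{theorem}\label{thm:taboo}
Assume $\MP$. Then $\D_\alpha\subseteq\D_\beta$ holds for all Brouwer trees $\alpha\le\beta$ if and only if $\LPO$ holds. Already the case of presentable $\alpha$ and $\beta=\omega\cdot2$ implies $\LPO$.
\end{theorem}

Thus a positive answer to the general question of~\cite{JKMN26} would prove the taboo $\MP\to\LPO$.

\subsection{The Exact Levels}

\begin{definition}[monotone Borel hierarchy]
We define classes of propositions $\PP_x$ and $\Sg_x$ by transfinite recursion on $x:\Brw$.
\begin{itemize}
\item $\PP_0$ is the class of decidable propositions.
\item For $x\ne0$, we have $P\in\PP_x$ if there exist sequences $x_n<x$ and $P_n\in\Sg_{x_n}$ with $P\iff\forall n.P_n$.
\item We have $P\in\Sg_x$ if there exists a sequence $P_n\in\PP_x$ with $P_n\to P_{n+1}$ for all $n$ and $P\iff\exists n.P_n$.
\end{itemize}
\end{definition}

So $\Sg_0$ is the class of semidecidable propositions, and raising $x$ by one adds two quantifiers. Put $\tau(0)\defeq\omega$, and $\tau(x)\defeq\omega\cdot(\omega\cdot x)$ for $x\ne0$.

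\begin{theorem}\label{thm:borel}
Assume $\CC$. For every Brouwer tree $x$ and every finite $k\ge1$,
\[
\D_{\tau(x)}=\PP_x\qquad\text{and}\qquad \D_{\tau(x)+\omega\cdot k}=\Sg_x .
\]
\end{theorem}

Classical descriptive set theory has a similar correspondence between ordinal ranks and Borel complexity~\cite{Stern}. Constructively, we obtain the required trees from Theorems~\ref{thm:inf} and~\ref{thm:amplify}. Dividing a Cantor normal form twice by $\omega$ and applying \ref{D2} gives the following.

\begin{corollary}\label{cor:cnf}
Assume $\CC$. Write a nonzero $c:\Cnf$ as $\omega\cdot(\omega\cdot d+k)+n$ with $k,n$ finite. Then
\[
\D_{\CtoB(c)}=
\begin{cases}
\PP_0&\text{if }c\le\omega,\\
\Sg_0&\text{if }\omega<c<\omega^2,\\
\PP_{\CtoB(d)}&\text{if }d>0\text{ and }k=n=0,\\
\Sg_{\CtoB(d)}&\text{if }d>0\text{ and }k+n>0.
\end{cases}
\]
\end{corollary}

Under $\LPO$ all these classes coincide, so separating them takes non-classical assumptions. The \emph{double negation shift} ($\DNS$) says that $(\forall n.\neg\neg P_n)\to\neg\neg\forall n.P_n$. \emph{Continuous choice} says that, if $\forall s.\exists t.R(s,t)$ for binary sequences $s$ and $t$, then there exists a map $F$, given by a neighbourhood function, with $\forall s.R(s,F(s))$. All we need of such an $F$ is a decidable relation $\sigma\Vdash i$ between finite binary strings and numbers, preserved by extending $\sigma$, such that $F(s)_i=\btt$ exactly if $\sigma\Vdash i$ for some prefix $\sigma$ of $s$.

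\begin{theorem}\label{thm:strict}
Assume $\CC$, $\DNS$ and continuous choice. For every $x:\Brw$, neither of the inclusions $\PP_x\subseteq\Sg_x\subseteq\PP_{\bsuc x}$ is an equality.
\end{theorem}

Under these assumptions, Corollary~\ref{cor:cnf} lists all coincidences between the classes $\D_{\CtoB(c)}$. Countable and continuous choice are valid in Kleene's function realisability~\cite{KV,vanOosten}. In a classical metatheory so is $\DNS$, since countably many realisers can be merged into one. The proof of Theorem~\ref{thm:strict} is a diagonal argument in the style of Veldman's intuitionistic Borel hierarchy theorem~\cite{Veldman}.

\section{Conclusions and Future Directions}

The chain of embeddings of~\cite{KNX21} extends to every wellfounded notation system with classification, and to no other notation system. Its second map is always a simulation. Along Cantor normal forms, and along larger systems with division by $\omega$, ordinal decidability is a cumulative hierarchy. With countable choice it is a Borel hierarchy that gains two quantifiers in each interval of length $\omega^2$.

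Two questions remain open. We do not know whether presentability can be dropped from Theorem~\ref{thm:upward} in the absence of choice. We have also not constructed a model of homotopy type theory with $\Brw$ that satisfies the assumptions of Theorem~\ref{thm:strict}. Such a model would turn that theorem into an unprovability result for the full theory.

\appendix
\section*{Appendix}

Appendix~\ref{app:interpretations} proves the results of Section~\ref{sec:interpretations}. Appendix~\ref{app:upward} treats infima and upward closure, and uses no choice. Appendix~\ref{app:borel} treats the Borel hierarchy.

\section{Proofs about the Interpretations}\label{app:interpretations}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Two canonical maps agree by transfinite induction, \ref{B4} and antisymmetry. For existence, define a relation $R:A\to\Brw\to\Prop$ by transfinite recursion, so that
\[
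R(a,x)\ \iff\ \forall w.\,\bigl(w<x\iff\exists b<a.\,\exists y.\,R(b,y)\times(w\le y)\bigr).
\]
Suppose $R(b,y)$ and $R(b',y')$. If $b<b'$, then $y<y'$ by definition. If $b\le b'$, then everything strictly below $b$ is strictly below $b'$, so $y\le y'$ by \ref{B4}. In particular, $\Sigma x.R(a,x)$ is a proposition.

We prove this proposition by transfinite induction on $a$. Write $e(b)$ for the value at $b<a$, and use (iii).
\begin{itemize}
\item If $a$ is a zero, then nothing is strictly below it, and $R(a,\bzero)$.
\item If $a$ is the strong successor of $b$, then $e(c)\le e(b)$ for all $c<a$. Hence $R(a,\bsuc e(b))$ by \ref{B2}.
\item If $a$ is the strong limit of $f$, then $e\circ f$ is increasing, and for each $c<a$ there exists $n$ with $e(c)<e(f_n)$. Hence $R(a,\blim(e\circ f))$ by \ref{B2}.
\end{itemize}
This gives a canonical map with all the stated preservation properties.

Next we show, by transfinite induction on $a$, that for all $b$,
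\[
e(a)\le e(b)\to a\le b\qquad\text{and}\qquad e(a)<e(b)\to a<b.
\]
The first implication gives the second. Indeed, $e(a)<e(b)$ yields $c<b$ with $e(a)\le e(c)$, so $a\le c<b$ and (ii) applies. The first implication is trivial if $a$ is a zero. If $a$ is the successor of $a'$, then $e(a')<e(b)$, so $a'<b$ and $a\le b$. If $a$ is the limit of $f$, then $e(f_n)<e(b)$, so $f_n<b$ for all $n$, and $a\le b$.

Conversely, let $e$ be a canonical embedding. Conditions (i) and (ii) are inherited from $\Brw$. For (iii), we classify $e(a)$. If $e(a)=\bzero$, then $a$ is a zero. If $e(a)=\bsuc x$, there exists $b<a$ with $x\le e(b)<\bsuc x$. Then $e(b)=x$, and $a$ is the strong successor of $b$ because $e$ preserves and reflects both relations. These two cases need no choice.

If $e(a)=\blim f$, use $\CC$ to choose $b_n<a$ and $m(n)$ with $f_n\le e(b_n)<f_{m(n)}$. Then $m(n)>n$. The sequence $g_j\defeq b_{m^j(0)}$ is increasing and satisfies $f_j\le e(g_j)<e(a)$. Hence $e(a)=\blim(e\circ g)$. By \ref{B2} and reflection, $a$ is the strong limit of $g$.
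\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
Let $F$ be one of the normal maps $c+\_$, $c\cdot\_$ and $c^{(\_)}$, and let $F'$ be the corresponding map on $\Brw$ with parameter $e(c)$. We prove $e(F(a))=F'(e(a))$ by transfinite induction and (iii). At zero and successors, both sides obey the same equations. These involve only zero, successor and the preceding operation, all of which $e$ preserves. If $a$ is the strong limit of $f$, then
\[
e(F(a))=\blim(e\circ F\circ f)=\blim(F'\circ e\circ f)=F'(e(a)).
\]
Finally, $0\cdot\_$ is constantly zero in both structures.
\end{proof}

\begin{lemma}\label{lem:fundamental}
Let $A$ be a notation system with a given surjection $\nu:\N\to\Unit\uplus A$. Suppose $a:A$ satisfies
\begin{equation}\label{eq:dense}
(\exists b.\ b<a)\quad\text{and}\quad\forall b<a.\,\exists c.\ b<c<a.
\end{equation}
Then we can construct an increasing sequence with strong limit $a$. Every limit satisfies \eqref{eq:dense}. If $A$ has a zero, then so does every element that is neither zero nor a successor.
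\end{lemma}
\begin{proof}
Let $f_0$ be the first enumerated element below $a$. Let $f_{n+1}$ be the first enumerated element below $a$ that is above $f_n$, and also above $\nu(n)$ if $\nu(n)$ is an element below $a$. All these comparisons are strict and decidable, and the searches succeed by \eqref{eq:dense}. Every $b<a$ is strictly below some $f_n$. By trichotomy, $a$ is therefore the least upper bound of $f$.

Now let $b<a$, and let $b'$ be the successor of $b$. Then $b'\le a$, so $b<b'<a$ unless $a=b'$. This gives the last claim. If $a$ is the limit of $g$, then $g_0<a$. Moreover $a=b'$ would give $g_n\le b$ for all $n$, by trichotomy, and hence the contradiction $a\le b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notations}]
(a) By Lemma~\ref{lem:fundamental}, classification implies strong classification. Condition (ii) holds since $\le$ is the reflexive closure of $<$. So Theorem~\ref{thm:rank} gives the embedding.

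For the converse, only the case where $e(a)$ is a limit used $\CC$ above. In this case $\bzero<e(a)$, and $\bsuc e(b)<e(a)$ for all $b<a$. Since $e$ is canonical and reflects $<$, these inequalities give \eqref{eq:dense}. So $a$ is a limit.

Presentability is a proposition, so we may fix $\nu$. Transfinite recursion on $a$ then constructs an element of $\Pres(e(a))$, using the sequences of Lemma~\ref{lem:fundamental} at limits.

It remains to see that $\CtoB$ is canonical. It preserves $<$, zero and successors. The remaining normal forms have the fundamental sequences of~\cite[Appendix~B]{KNX21}. These are $\omega^c\cdot n$ for $\omega^{c+1}$, and, if $r$ is the sequence for $b$, they are $\omega^{r_n}$ for $\omega^b$ and $\omega^c+r_n$ for $\omega^c+b$. If $s$ is the sequence for $a$, then induction and the equations of arithmetic give $\CtoB(a)=\blim(\CtoB\circ s)$; see also~\cite{KNX23}. In every case \ref{B2} now shows that $w<\CtoB(a)$ implies $w\le\CtoB(b)$ for some $b<a$.

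(b) Wellfoundedness is necessary, since it is inherited along $<$-preserving maps. Given a wellfounded countable linear order $X$, let $A\defeq(\Unit\uplus X)\times\N$, ordered lexicographically with the new point $\ast$ below $X$. This is a wellfounded notation system with zero $(\ast,0)$. Its successors are exactly the pairs $(p,n+1)$, and they are strong. By Lemma~\ref{lem:fundamental} it has classification, so it has a canonical embedding $e$. The required map is $p\mapsto e(p,0)$.

(c) By recursion on a presentation of $x$, we construct a wellfounded linear order $X$ with an enumeration and a greatest element $t$, such that $x\le j(t)$ for every $<$-preserving $j:X\to\Brw$. For $\bzero$, take $\Unit$. For a successor, add a new greatest element. For $\blim f$, form the ordered sum of the orders for the $f_n$ and add a new greatest element. In the last two cases the inequality follows by restricting $j$ to the previous orders. Now take for $j$ the map from (b).
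\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}]
For $y<x$, the segment $\BtoO(x)_{/y}$ consists of the trees $w$ with $w<x$ and $w<y$. The first condition follows from the second, and both are propositions. So the segment is isomorphic to $\BtoO(y)$, and equal to it by univalence. This shows $\BtoO(y)<\BtoO(x)$. Conversely, if $Y<\BtoO(x)$, then there is $y<x$ with $Y=\BtoO(x)_{/y}=\BtoO(y)$.
\end{proof}

\section{Proofs about Infima and Upward Closure}\label{app:upward}

For a weakly increasing $u:\N\to\Lambda$, the sequence $u_n+n$ is increasing. We define the \emph{strict supremum} of $u$ by $\ssup u\defeq\blim(\lambda n.\,u_n+n)$.

\begin{lemma}\label{lem:Lambda}
Let $w,x,y$ range over $\Lambda$.
\begin{enumerate}[(a)]
\item For any tree $v$, we have $v<y\iff\dn v<y$. Hence $x\le y$ if and only if every $w<x$ in $\Lambda$ satisfies $w<y$.
\item $w<\ssup u\iff\exists n.\,w\le u_n$. For every $x\ne0$ there exists $u$ with $x=\ssup u$.
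\item $w<x^+\iff w\le x$, and $x^+\le y\iff x<y$. Hence $x\mapsto x^+$ preserves and reflects both $<$ and $\le$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v=\dn v+k$ and $\dn v<y$. Then $y=\blim g$ for some $g$, and $\dn v<g_j$ for some $j$. So $v<g_{j+k}\le y$. The converse is clear, and the second claim follows from \ref{B4}.

(b) If $w<u_n+n$, then $w\le u_n$. This is trivial for $w=0$, and otherwise follows by applying \ref{B3} repeatedly. Together with \ref{B2} and $u_n<\ssup u$, this gives the equivalence. If $x=\blim f$, then $w<x\iff\exists n.\,w\le f_n\iff\exists n.\,w\le\dn f_n$. So $x=\ssup(\dn\circ f)$ by (a).

(c) The tree $x^+$ is the strict supremum of the constant sequence $x$, which gives the first equivalence. The second follows from it by (a). Combining the two gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Write $m\ominus k\defeq\max(m-k,0)$. For $y:\N\to\Lambda$ and $k:\N$, let $I(y,k)$ be the type of all $z:\Lambda$ such that
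\[
\forall(w:\Lambda).\ \bigl(w<z\iff\forall m.\ w<y_m^{+(m\ominus k)}\bigr).
\]
By Lemma~\ref{lem:Lambda}(a), the equivalence then holds for all $w:\Brw$. By \ref{B4}, such a $z$ is the greatest lower bound of the trees $y_m^{+(m\ominus k)}$. In particular, $I(y,k)$ is a proposition. The theorem is the case $k=0$.

We prove $I(y,k)$ for all $y$ and $k$ simultaneously, by transfinite induction on $y_0$. We can decide whether one of $y_0,\dots,y_k$ is zero. If so, take $z\defeq\bzero$.

Otherwise we may write $y_m=\ssup u^m$ for each $m\le k$, since the goal is a proposition and only finitely many choices are involved. For each $n$, consider the sequence
\[
y^{(n)}\defeq(u^0_n,\dots,u^k_n,\,y_{k+1},\,y_{k+2},\dots).
\]
Since $u^0_n<y_0$, the induction hypothesis gives $z_n:I(y^{(n)},k+1)$. As $z_n$ is a greatest lower bound, for $w:\Lambda$ we have
\begin{align*}
w\le z_n&\iff(\forall m\le k.\ w\le u^m_n)\times(\forall m>k.\ w\le y_m^{+(m-k-1)})\\
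&\iff(\forall m\le k.\ w\le u^m_n)\times(\forall m>k.\ w<y_m^{+(m-k)}),
\end{align*}
where the second line uses Lemma~\ref{lem:Lambda}(c). The right-hand side is preserved when $n$ grows, so $(z_n)_n$ is weakly increasing. Let $z$ be its strict supremum.

Then $w<z$ holds exactly if $w\le z_n$ for some $n$. The second factor above does not depend on $n$. For the first factor, taking the maximum of finitely many indices shows
\[
(\exists n.\,\forall m\le k.\ w\le u^m_n)\iff(\forall m\le k.\,\exists n.\ w\le u^m_n)\iff(\forall m\le k.\ w<y_m).
\]
Hence $z:I(y,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Every tree $\omega\cdot x$ lies in $\Lambda$, and $\omega\cdot\bsuc x=(\omega\cdot x)^+$. Fix $\beta$ and a presentation of $x$. We construct $G$, together with its properties, by recursion on the presentation.

\emph{Zero.} For $\alpha=0$, take $G(y)\defeq\beta$.

\emph{Successor.} Let $G$ work for $\alpha$. For each $y:\Lambda$ there is a unique $G'(y):\Lambda$ such that, for all $w:\Lambda$,
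\[
w<G'(y)\ \iff\ \exists(v:\Lambda).\ (v<y)\times(w\le G(v)).
\]
Uniqueness follows from Lemma~\ref{lem:Lambda}(a). For existence we may therefore assume that $y=0$ or $y=\ssup u$, and take $\bzero$ or $\ssup(G\circ u)$, respectively. The map $G'$ is monotone by Lemma~\ref{lem:Lambda}(a).

We check that $G'$ works for $\alpha^+$. If $\alpha^+\le y$, then $\alpha<y$, so $\beta\le G(\alpha)<G'(y)$. If $\alpha^+\le G'(y)$, then $\alpha\le G(v)$ for some $v<y$. Hence $\alpha\le v<y$, and $\alpha^+\le y$.

\emph{Limit.} Let $x=\blim f$ and $\alpha_m\defeq\omega\cdot f_m$, so that $\alpha$ is the limit of the increasing sequence $(\alpha_m)_m$. The recursion provides maps $G_m$ that work for $\alpha_m$. Define
\[
G(y)\defeq\bigwedge_m G_m(y)^{+m}.
\]
This map is monotone because each $G_m$ is. If $\alpha\le y$, then $\alpha_m\le y$ and thus $\beta\le G_m(y)$ for all $m$. Hence $\beta\le G(y)$.

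Suppose that $\alpha\le G(y)$. By Lemma~\ref{lem:Lambda}(c) we have $\alpha_j^+\le\alpha_{j+1}$ for all $j$. So, for every $m$,
\[
\alpha_m^{+m}\le\alpha_{2m}\le\alpha\le G(y)\le G_m(y)^{+m}.
\]
Cancelling the shifts gives $\alpha_m\le G_m(y)$, and therefore $\alpha_m\le y$. As this holds for all $m$, we get $\alpha\le y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upward}]
(a) The tree $\up\alpha$ is $\omega\cdot x$ or $\omega\cdot\bsuc x$, and $\up\alpha\le\up\beta$. By \ref{D2} we may thus assume that $\alpha=\omega\cdot x$ and $\beta:\Lambda$. Let $P\iff\alpha\le y$ with $y:\Lambda$, and take $G$ from Theorem~\ref{thm:amplify}. Since $\alpha\le\beta$, we have the chain of implications
\[
\alpha\le y\quad\Longrightarrow\quad\beta\le G(y)\quad\Longrightarrow\quad\alpha\le G(y)\quad\Longrightarrow\quad\alpha\le y.
\]
Hence $P\iff\beta\le G(y)$.

(b) Division in $\Cnf$ gives $c=\omega\cdot d+k$ with $k$ finite. Then $\alpha=\omega\cdot\CtoB(d)+k$, and $\CtoB(d)$ is presentable by Theorem~\ref{thm:notations}. So (a) applies.

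(c) Since $\alpha\le y\iff\omega\cdot\alpha\le\omega\cdot y$, we have $\D_\alpha\subseteq\D_{\omega\cdot\alpha}$. Now apply (a) to $\omega\cdot\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taboo}]
We use a jumping sequence as in~\cite{KNX23}, but as the threshold rather than the witness. Given $s:\N\to\Bool$, let $f_n\defeq n$ if $s_i=\bff$ for all $i<n$, and $f_n\defeq\omega+n$ otherwise. Then $\alpha\defeq\blim f$ is presentable, $\alpha\le\omega\cdot2$, and
\[
\alpha\le\omega\ \iff\ \forall n.\,s_n=\bff.
\]
If $\D_\alpha\subseteq\D_{\omega\cdot2}$, then by \ref{D3} there exists $t$ with $(\forall n.\,s_n=\bff)\iff(\exists n.\,t_n=\btt)$. The sequences $s$ and $t$ cannot both be constantly $\bff$. By $\MP$, one of them takes the value $\btt$ at some index. In either case we have decided $\exists n.\,s_n=\btt$.

Conversely, $\LPO$ makes $<$ on $\Brw$ decidable~\cite[Table~1]{KNX23}, and hence also $\le$, by \ref{B2}. So every $P\in\D_\alpha$ is decidable. If $P$ holds, then $P\iff\beta\le\beta$. Otherwise $\alpha\ne0$, so $\beta\ne0$ and $P\iff\beta\le0$.
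\end{proof}

\section{Proofs about the Borel Hierarchy}\label{app:borel}

Throughout this section we assume $\CC$, so all trees are presentable. Each $\tau(x)^{+k}$ has the form $\omega\cdot x'$, so Theorems~\ref{thm:amplify} and~\ref{thm:upward}(a) apply to it.

\begin{lemma}\label{lem:tau}
Let $x\ne0$.
\begin{enumerate}[(a)]
\item If $x'<x$, then $\tau(x')^{+k}\le\tau(x)$ for all $k$.
\item There exists a sequence $x_n<x$ such that the trees $\tau(x_n)^{+(n+1)}$ are weakly increasing with least upper bound $\tau(x)$.
\item If $y:\Lambda$ and $\tau(x)\le y^{+m}$, then $\tau(x)\le y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For all $x'$ and $k$, including $x'=0$, we have
\[
\omega\cdot(\omega\cdot x'+k)\ \le\ \tau(x')^{+k}\ \le\ \omega\cdot(\omega\cdot x'+k+1)\ \le\ \tau(\bsuc x').
\]
This gives (a). For (b), take $x_n\defeq x'$ if $x=\bsuc x'$, and $x_n\defeq f_n$ if $x=\blim f$. In these two cases $\tau(x)$ is the limit of $\omega\cdot(\omega\cdot x'+n)$ and of $\omega\cdot(\omega\cdot f_n)$, respectively. So the claim follows from the displayed inequalities.

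For (c), note that $\omega\cdot x$ is a limit. Hence $\tau(x)$ is the limit of an increasing sequence in $\Lambda$, and $w<\tau(x)$ implies $w^+<\tau(x)$ for $w:\Lambda$. Thus $w<\tau(x)$ implies $w^{+m}<\tau(x)\le y^{+m}$, and so $w<y$. Lemma~\ref{lem:Lambda}(a) completes the proof.
\end{proof}

\begin{lemma}\label{lem:collapse}
If $\alpha:\Lambda$ is not zero, then $\D_{\alpha^{+2}}\subseteq\D_{\alpha^+}$.
\end{lemma}
\begin{proof}
Consider the proposition $\alpha^{+2}\le y$ with $y:\Lambda$. If $y=0$, it is equivalent to $\alpha^+\le0$. Otherwise let $y=\ssup u$. By $\CC$, choose weakly increasing sequences $v^n$ such that $u_n=\ssup v^n$ if $u_n\ne0$, and $v^n$ is constantly zero if $u_n=0$. Since $\alpha\ne0$, Lemma~\ref{lem:Lambda} gives
\[
\alpha^{+2}\le y\ \iff\ \exists n.\,\alpha<u_n\ \iff\ \exists n,m.\ \alpha\le v^n_m.
\]
Any two members of the family $(v^n_m)$ have an upper bound in the family. Indeed, if $n\le n'$, then $v^n_m=0$ or $v^n_m<u_n\le u_{n'}$. In both cases $v^n_m\le v^{n'}_l$ for all large enough $l$.

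By $\CC$ we can choose an index of such an upper bound for each pair of indices. Running through an enumeration of $\N\times\N$, we obtain a weakly increasing sequence $c$ of members of the family such that each member is bounded by some $c_j$. The displayed proposition is then equivalent to $\exists j.\,\alpha\le c_j$, and so to $\alpha^+\le\ssup c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
By Lemma~\ref{lem:collapse} and Theorem~\ref{thm:upward}, the classes $\D_{\tau(x)^{+k}}$ for $k\ge1$ coincide. We prove the theorem by transfinite induction on $x$. The case $x=0$ is \ref{D3}. Let $x\ne0$ and $\alpha\defeq\tau(x)$.

\emph{The inclusion $\D_\alpha\subseteq\PP_x$.} With $x_n$ as in Lemma~\ref{lem:tau}(b), we have
\begin{equation}\label{eq:decompose}
\alpha\le y\ \iff\ \forall n.\ \tau(x_n)^{+(n+1)}\le y.
\end{equation}
The $n$-th conjunct lies in $\Sg_{x_n}$ by the induction hypothesis.

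\emph{The inclusion $\PP_x\subseteq\D_\alpha$.} Let $P\iff\forall n.P_n$, with arbitrary $x_n<x$ and $P_n\in\Sg_{x_n}$. Put $\alpha_n\defeq\tau(x_n)^+$, so that $P_n\in\D_{\alpha_n}$ by the induction hypothesis. By Theorem~\ref{thm:amplify} and $\CC$, there exist $z_n:\Lambda$ with
\[
P_n\to\alpha\le z_n\qquad\text{and}\qquad\alpha_n\le z_n\to P_n.
\]
Let $z\defeq\bigwedge_n z_n^{+n}$. If $P$ holds, then $\alpha\le z$. If $\alpha\le z$, then Lemma~\ref{lem:tau}(a) gives $\alpha_n^{+n}\le\alpha\le z_n^{+n}$. So $\alpha_n\le z_n$, and $P_n$ holds for every $n$.

\emph{The inclusion $\D_{\alpha^+}\subseteq\Sg_x$.} If $y=0$, then $\alpha^+\le y$ is equivalent to $\alpha\le0$, which lies in $\PP_x\subseteq\Sg_x$. If $y=\ssup u$, then it is equivalent to $\exists n.\,\alpha\le u_n$. The propositions $\alpha\le u_n$ lie in $\PP_x$, and each implies the next.

\emph{The inclusion $\Sg_x\subseteq\D_{\alpha^+}$.} Let $P\iff\exists n.P_n$, with $P_n\in\PP_x$ and $P_n\to P_{n+1}$. Choose $y_n:\Lambda$ with $P_n\iff\alpha\le y_n$. These trees need not be weakly increasing, so we replace them. Let $z_n$ be the result of applying Theorem~\ref{thm:inf} to the sequence whose $m$-th term is $\alpha$ for $m\le n$ and $y_m$ for $m>n$. Then
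\[
w\le z_n\ \iff\ (w\le\alpha)\times(\forall m>n.\ w\le y_m^{+m}).
\]
So $(z_n)_n$ is weakly increasing. By Lemma~\ref{lem:tau}(c), $\alpha\le z_n$ is equivalent to $\forall m>n.\,P_m$, and hence to $P_{n+1}$. Therefore $\alpha^+\le\ssup(z_n)_n\iff\exists n.\,\alpha\le z_n\iff P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The inclusions hold by taking constant sequences. For $x\ne0$, the class $\PP_x$ is closed under countable conjunctions, by $\CC$. Hence
\begin{equation}\label{eq:liminf}
\text{if all }Q_m\in\PP_x,\text{ then }(\exists n.\,\forall m\ge n.\,Q_m)\in\Sg_x.
\end{equation}
Fix a bijection $\langle\_,\_\rangle:\N\times\N\to\N$ with $\langle i,j\rangle\ge j$.

\emph{Complements.} Call $Q$ a \emph{complement} of $P$ if $\neg\neg(Q\iff\neg P)$. We show by transfinite induction on $x$ that
\begin{enumerate}[(1)]
\item each $P\in\PP_x$ has a complement in $\Sg_x$, and
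\item each $P\in\Sg_x$ has a complement in $\PP_{\bsuc x}$.
\end{enumerate}
Claim (1) is clear for $x=0$. For $x\ne0$, Theorem~\ref{thm:borel} and \eqref{eq:decompose} give $P\iff\forall n.P_n$ with $P_n\in\Sg_{x_n}$ and $P_{n+1}\to P_n$. Choose complements $Q_n\in\PP_{\bsuc x_n}\subseteq\PP_x$, and let $Q\defeq\exists n.\forall m\ge n.Q_m$. This lies in $\Sg_x$ by \eqref{eq:liminf}. The remaining goal is a negation, so by $\DNS$ we may assume that $Q_n\iff\neg P_n$ for all $n$, and that $Q$ and all $P_n$ are decidable. Then $Q\iff(\exists n.\neg P_n)\iff\neg P$.

For (2), let $P\iff\exists n.P_n$ with $P_n\in\PP_x$, and choose complements $Q_n\in\Sg_x$ by (1). By $\DNS$, the proposition $\forall n.Q_n$ is a complement of $P$.

Consequently, if either inclusion in the theorem were an equality, then
\begin{equation}\label{eq:selfdual}
\text{each }P\in\Sg_x\text{ would have a complement in }\Sg_x.
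\end{equation}

\emph{Universal maps.} Call $U:(\N\to\Prop)\to\Prop$ \emph{universal} for a class if the class consists exactly of the propositions $U(p)$, where $p$ is a sequence of semidecidable propositions. We show by transfinite induction that there exists a universal map for each $\Sg_x$.

For $x=0$, take $U(p)\defeq p_0$. For $x\ne0$, fix $x_n$ as in Lemma~\ref{lem:tau}(b), and choose universal maps $U_n$ for $\Sg_{x_n}$. Write $p^n_i\defeq p_{\langle n,i\rangle}$. By Theorem~\ref{thm:borel}, \eqref{eq:decompose} and $\CC$, the map $V(p)\defeq\forall n.\,U_n(p^n)$ is universal for $\PP_x$. By \eqref{eq:liminf} and $\CC$, the map $U(p)\defeq\exists n.\forall m\ge n.\,V(p^m)$ is then universal for $\Sg_x$.

\emph{Diagonalisation.} For $s:\N\to\Bool$, put $\hat s_i\defeq\exists j.\,s_{\langle i,j\rangle}=\btt$. By $\CC$, every sequence of semidecidable propositions is of the form $\hat s$. Assume \eqref{eq:selfdual}. Then for every $s$ there exists $t$ such that $U(\hat t)$ is a complement of $U(\hat s)$. Continuous choice gives a map $F$, with its relation $\Vdash$, such that $t\defeq F(s)$ always works.

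Define $s$ by course-of-values recursion. If $\sigma$ is the string of its first $\langle i,j\rangle$ values, let $s_{\langle i,j\rangle}$ be $\btt$ exactly if $\sigma\Vdash\langle i,j'\rangle$ for some $j'\le j$. Put $t\defeq F(s)$. If $s_{\langle i,j\rangle}=\btt$, then $t_{\langle i,j'\rangle}=\btt$ for some $j'$. Conversely, if $t_{\langle i,j'\rangle}=\btt$, then $s_{\langle i,j\rangle}=\btt$ for all large enough $j$. Hence $\hat s=\hat t$, and $U(\hat s)$ is its own complement. This is impossible, since $\neg(P\iff\neg P)$ holds for every $P$.
\end{proof}

\end{document}
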